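# Borda manipulation is hard only for exactly two manipulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unweighted coalitional manipulation of the Borda rule has been known since 2011 to be NP-complete for two manipulators. We prove that it is solvable in polynomial time for every other coalition size, even when the size is part of the input. The reason is an exact description of Borda score vectors: for $k\ge3$, every integer point of the $k$-th dilate of the permutohedron is a sum of $k$ permutations. We also obtain a dichotomy for the Borda Possible Winner problem with at least three blank ballots. It is polynomial if the ballot format admits only weak orders, and NP-hard otherwise.

## 1. Introduction

In a Borda election with $m$ candidates, each voter ranks the candidates and awards them $m-1,m-2,\dots,0$ points. The candidates with the largest total win.

In **Possible Winner**, the ballots are partial orders, and we ask whether they can be completed to rankings so that a given candidate $p$ wins. **Coalitional Manipulation** is the special case in which $k$ ballots, those of the manipulators, are blank and all others are complete. Voters are unweighted throughout.

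Betzler and Dorn [3], building on Xia and Conitzer [16], classified Possible Winner for all pure scoring rules but one. Baumeister and Rothe [2] settled the last case. These hardness results do not apply to manipulation, and Betzler and Dorn single out Borda manipulation as a prominent open question.

In 2011, Betzler, Niedermeier and Woeginger [4] and Davies, Katsirelos, Narodytska and Walsh [5] proved it NP-complete for **two** manipulators. Borda has since been the standard example of a scoring rule that is hard for a coalition to manipulate. To our knowledge, the complexity was not known for any fixed $k\ge3$. We show that the hardness disappears for all such $k$.

### 1.1 New results

**Theorem 1 (manipulation).** Let $\sigma(c)$ be the score that candidate $c$ receives from the non-manipulators. List the rivals of $p$ so that $\sigma(c_1)\ge\dots\ge\sigma(c_{m-1})$. A coalition of $k\ge3$ manipulators can make $p$ a winner if and only if

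$$\sum_{i=1}^{t}\bigl(\sigma(c_i)-\sigma(p)\bigr)\ \le\ k\sum_{i=1}^{t}(m-i)\qquad\text{for }t=1,\dots,m-1. \tag{1}$$

When (1) holds, successful ballots can be computed in polynomial time. For unique winners, replace $\sigma(p)$ by $\sigma(p)-1$.

A single manipulator can be handled in polynomial time [1]. The classification by coalition size is therefore complete:

| Manipulators | Complexity | Source |
|---|---|---|
| $k=1$ | polynomial | [1] |
| $k=2$ | NP-complete | [4, 5] |
| $k\ge3$, fixed or part of the input | polynomial | Theorem 1 |

Theorem 1 rests on a description of all possible Borda tallies. For a vector $b$ indexed by the candidate set $C$, write $b(S)=\sum_{c\in S}b_c$.

**Theorem 2 (sums of permutations).** Let $k\ge3$. An integer vector $b$ is a sum of $k$ permutations of $(0,1,\dots,m-1)$ if and only if

$$b(S)\ \ge\ k\binom{|S|}{2}\quad\text{for all }S\subseteq C,\qquad\text{with equality for }S=C. \tag{2}$$

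The permutations can be found in time polynomial in $m$ and $k$.

Condition (2) says that $b$ is majorized by $k\cdot(0,\dots,m-1)$. It is classical that such a vector is a sum of $k$ *integer points* of the permutohedron. Theorem 2 says that *vertices* suffice.

The theorem fails for $k=1$, as $(1,1,1)$ shows. It also fails for $k=2$. The vector $(3,3,3,7,7,7)$ satisfies (2), but both 0s and both 4s would have to be paired with a 3.

Our third result concerns Possible Winner. A *weak order* is a ranking with ties, also called a partitioned preference. Truncated ballots are examples. A *ballot format* is a nonempty class of finite partial orders that is closed under renaming candidates, deleting a candidate, and placing a new candidate above all others. Every ballot format contains all rankings.

**Theorem 3 (possible winners).** Let $\mathcal P$ be a ballot format. Consider Borda Possible Winner on profiles consisting of ballots from $\mathcal P$ together with $k\ge3$ blank ballots.

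- (a) If all members of $\mathcal P$ are weak orders, the problem is solvable in polynomial time.
- (b) Otherwise it is NP-hard, for every fixed $k$.

With two blank ballots instead of three, the problem is NP-hard for every format, by [4, 5]. Without blank ballots it is NP-complete for weak orders [12].

### 1.2 Best previous results

For $k\ge3$, the established algorithms for Borda manipulation were approximate, fractional or exponential.

- Zuckerman, Procaccia and Rosenschein [19] find a manipulation using at most one extra manipulator.
- Keller, Hassidim and Hazon [11] minimize the top rival's score up to an additive error of $O(k\sqrt{m\log m})$.
- Xia, Conitzer and Procaccia [17] solve the relaxation in which votes are divisible.
- Yang and Guo [18] give an exact algorithm with running time $O^*(k^{2m})$.

Hemaspaandra and Schnoor [9] give polynomial algorithms for scoring rules with a bounded number of different score values. This excludes Borda.

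Theorem 2 has a continuous precursor, which suggested the threshold three to us. Mao, Wang and Wang [13] proved that convex order characterizes the possible laws of a sum of $k$ standard uniform random variables when $k\ge3$, but not when $k=2$. Their theorem does not give exact integer decompositions. The recent proof of the Kelly–Qi conjecture [15] determines which *orderings* a Borda election can produce, whereas Theorem 2 determines the score vectors themselves.

Guo, Hu and Zhang [6] announce a "Majorization–Lattice Theorem" that, for Borda, identifies the attainable score vectors with the majorized integer vectors. As formulated in their introduction, it places no restriction on the number of ballots. In that form it is contradicted by the two examples above. We use nothing from that paper.

## 2. Three rankings

This section proves Theorem 2 for $k=3$, which is the heart of the paper. We move one point at a time from a candidate with a higher score to one with a lower score. Each move is carried out by chains of exchanges, in the spirit of M. Hall's argument for abelian groups [8]. With two voters such chains can get stuck. We show that a third voter always allows progress.

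### 2.1 Tables

A *table* has $m$ rows, one for each candidate, and three cells in each row. Each cell holds a value in $\{0,\dots,m-1\}$.

- A table is *flat* if every value occurs exactly three times.
- For $0\le a\le m-2$, a table has *type $a$* if $a$ occurs four times, $a+1$ occurs twice, and every other value occurs three times.

Regard each cell as an edge joining its row to its value. A flat table is then a 3-regular bipartite multigraph. By König's theorem it splits into three perfect matchings, which can be found in polynomial time. Hence **the row-sum vectors of flat tables are exactly the sums of three permutations.** This reformulation is also used in [5].

An *exchange* takes two different cells of one row, with values $x\le m-2$ and $w\ge1$, and replaces these values by $x+1$ and $w-1$. It preserves all row sums. Applied to a table of type $x$, it produces a table of type $w-1$.

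Our digraphs may have loops and parallel arcs. For every set $R$ of vertices,

$$\#\{\text{arcs entering }R\}-\#\{\text{arcs leaving }R\}=\sum_{v\in R}\bigl(\operatorname{indeg}v-\operatorname{outdeg}v\bigr). \tag{3}$$

### 2.2 Markings

A *marking* of a table of type $a$ marks exactly one cell in each row and leaves exactly two cells of each value unmarked. Thus it marks two cells of value $a$, no cell of value $a+1$, and one cell of every other value.

**Lemma 4.** Suppose that in a table of type $a$, the value $a$ occurs in four different rows. In each of these rows, designate one cell whose value is not $a$. Then some marking contains a designated cell, and such a marking can be found in polynomial time.

*Proof.* Temporarily change one $a$ to $a+1$. The table becomes flat, so some perfect matching contains the changed cell. That matching is a marking of the original table. Suppose it contains no designated cell.

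Define a digraph $H$ on the values. Each unmarked cell, with value $x$, gives an arc $w\to x$, where $w$ is the marked value of its row. Every vertex has indegree 2. The outdegree is 4 at $a$, 0 at $a+1$, and 2 elsewhere.

Let $A^+$ be the set of vertices reachable from $a$, and let $A^-$ be the set of vertices from which $a$ is reachable. Both contain $a$.

- No arc leaves $A^+$. By (3), at most $-2+2=0$ arcs enter it. Hence $A^-\subseteq A^+$.
- No arc enters $A^-$. By (3), at most two arcs leave it.

In a row containing $a$, the marked value either equals $a$ or has an arc to $a$. So the four arcs of the designated cells all start in $A^-$. At least one of them, say $w\to x$, also ends in $A^-$. Then $x$ reaches $a$, and $a$ reaches $w$. Hence this arc lies on a simple directed cycle, possibly a loop.

The two arcs of a row have the same tail, so the cycle uses at most one arc from each row. In each row that it uses, move the mark to the cell of that arc. Every value on the cycle loses one mark and gains one. The result is a marking that contains a designated cell. ∎

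### 2.3 The descent lemma

**Lemma 5.** Let a table of type $a$ be given, and let $j$ be a row containing a value at most $a$. In polynomial time we can find a flat table with the same row sums, except that the sum of row $j$ is larger by one.

*Proof.* We proceed in rounds. Each round preserves all row sums and leaves row $j$ untouched. It has one of three outcomes.

- **Finish.** We reach a table whose type $x$ is a value in row $j$. Raising that cell to $x+1$ then gives the required flat table.
- **Descend.** We reach a table of type $a-1$.
- **Spread.** We keep type $a$ and decrease a potential $\Psi$ defined below.

If $a$ occurs in row $j$, we finish at once. Assume it does not. Then row $j$ contains a value at most $a-1$. In particular $a\ge1$, and the hypothesis of the lemma still holds after a descent.

If some row contains $a$ twice, the exchange $(a,a)\mapsto(a+1,a-1)$ descends. So assume that $a$ occurs in four different rows, which we call *special*. In each special row, designate a cell of smallest value among its other two cells. Let $\Psi$ be the sum of the four designated values.

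By Lemma 4, choose a marking that contains the designated cell of some special row $r$. Write the values of this row as

$$(a,\ y,\ z),\qquad z\le y,\qquad y\ne a,\ z\ne a,$$

where the cell holding $z$ is marked.

**The exchange digraph.** Define a digraph $D$ on $\{-1,0,\dots,m-1\}$. Each unmarked cell, with value $x$, gives an arc $x\to w-1$, where $w$ is the marked value of its row.

The vertex $-1$ has outdegree 0, and all other vertices have outdegree 2. The indegree of $v$ is twice the number of marked cells of value $v+1$. Since $1\le a\le m-2$, the vertices $-1,\ a-1,\ a,\ m-1$ are distinct, and

$$\operatorname{indeg}v-\operatorname{outdeg}v=\begin{cases}+2&\text{if }v\in\{-1,\ a-1\},\\ -2&\text{if }v\in\{a,\ m-1\},\\ 0&\text{otherwise.}\end{cases} \tag{4}$$

To *perform* an arc is to raise its cell by one and lower the marked cell of its row by one. The two arcs of a row have the same head, so a simple path or cycle uses each row at most once. This gives two operations.

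- Performing, in order, the arcs of a simple path from $a$ to a vertex $x\ge0$ produces a table of type $x$.
- Performing all arcs of a simple cycle preserves the type. Indeed, for each vertex $v$ of the cycle, one $v$ becomes $v+1$ and one $v+1$ becomes $v$.

These paths and cycles avoid $-1$, which has no outgoing arcs, and $m-1$, which has no incoming arcs. Hence all values stay in range.

Let $R$ be the set of vertices reachable from $a$ in $D$.

**Case 1: $R$ contains a value of row $j$.** Take a shortest path from $a$ to the set of values of row $j$. It uses no arc of row $j$, because the tail of such an arc is itself a value of row $j$. Perform the path and finish.

From now on $R$ contains no value of row $j$. So no path or cycle within $R$ uses row $j$.

**Case 2: $a-1\in R$.** Perform a simple path from $a$ to $a-1$ and descend.

**Case 3: $a-1\notin R$.** No arc leaves $R$, and $a\in R$. By (3) and (4), at most $2-2=0$ arcs enter $R$.

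Row $r$ gives the two arcs

$$a\to z-1\qquad\text{and}\qquad y\to z-1.$$

The first shows that $z-1\in R$. The second cannot enter $R$ from outside, so $y\in R$. This is the step that needs a third cell in each row. Let $P$ be a simple path from $a$ to $y$.

*Case 3a: $P$ does not use row $r$.* Perform $P$, reaching type $y$. Then make the exchange $(y,a)\mapsto(y+1,a-1)$ in row $r$. This descends.

In the remaining cases $P$ uses row $r$. It cannot use an arc leaving its endpoint $y$. So its first arc is the arc $a\to z-1$ of row $r$.

*Case 3b: $P$ also uses another special row $r'$.* Let $x$ be the tail of the arc of $r'$ on $P$. Then $x\ne a$, because $P$ leaves $a$ only once. Perform the part of $P$ from $a$ to $x$, which does not touch $r'$. Then make the exchange $(x,a)\mapsto(x+1,a-1)$ in row $r'$. This descends.

*Case 3c: $r$ is the only special row that $P$ uses.* Replace the first arc of $P$ by the arc $y\to z-1$ of row $r$. This gives a simple cycle that avoids $a$. The cycle lies in $R$, so it also avoids $a-1$. Performing it therefore neither removes nor creates an occurrence of $a$.

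Afterwards the same four rows are special. Three of them are unchanged, and row $r$ has become $(a,\ y+1,\ z-1)$. Since $z\le y$, the potential $\Psi$ has dropped by one. This is a spread.

**Termination.** Since $0\le\Psi<4m$, there are fewer than $4m$ consecutive spreads. There are fewer than $m$ descents. So we finish within $O(m^2)$ rounds. Each round needs only a bipartite matching computation and a constant number of graph searches. ∎

### 2.4 Reaching every majorized vector

**Proposition 6.** If an integer vector $b$ satisfies (2) with $k=3$, then three permutations with sum $b$ can be found in polynomial time.

*Proof.* Suppose a flat table has row sums $s$, with $s_i>s_j$. The largest value $x$ in row $i$ exceeds the smallest value in row $j$. Lowering that cell of row $i$ by one gives a table of type $x-1$, to which Lemma 5 applies. We obtain a flat table in which one point has been transferred from row $i$ to row $j$.

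The rest is the classical transfer argument for majorization [14]. Number the candidates so that $b_1\le\dots\le b_m$. Start with the flat table whose $i$-th row is $(i-1,i-1,i-1)$. By (2), its row sums satisfy

$$s_1+\dots+s_t\le b_1+\dots+b_t\quad\text{for all }t,\text{ with equality for }t=m. \tag{5}$$

Suppose (5) holds and $s\ne b$. Let $j$ be the first index with $s_j\ne b_j$, so that $s_j<b_j$. Let $i$ be the first index with $s_i>b_i$. Then $i>j$ and

$$s_i>b_i\ge b_j>s_j,$$

so we can transfer a point from $i$ to $j$. The inequalities (5) were strict for $j\le t<i$, so they remain valid. The distance $\|s-b\|_1$ drops by two. After $O(m^2)$ transfers we have $s=b$. ∎

## 3. More ballots, and ballots with ties

A ranking gives a candidate one point for each candidate below it. So completing a weak order awards one point for each tied pair, to one of the pair's two members. These awards must be transitive within each ballot. We show that three blank ballots make the transitivity requirement irrelevant.

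Fix a profile of weak orders. Let $\sigma(c)$ count the pairs consisting of a ballot and a candidate strictly below $c$ on that ballot. For $c\neq d$, let $n_{cd}$ be the number of ballots on which $c$ and $d$ are tied. A blank ballot ties all pairs.

A *split* is a family of nonnegative integers $x_{cd}$ with $x_{cd}+x_{dc}=n_{cd}$. It gives candidate $c$ the score $\sigma(c)+\sum_{d\ne c}x_{cd}$. Every completion of the profile yields a split with the same scores.

**Lemma 7.** Given a split, we can find in polynomial time a split $x$ with the same scores and a ranking $\succ$ such that $x_{cd}\ge\lfloor n_{cd}/2\rfloor$ whenever $c\succ d$.

*Proof.* Draw an arc $c\to d$ when $x_{cd}-x_{dc}\ge2$. Suppose there is a simple directed cycle, and let $\delta$ be the minimum of $\lfloor(x_{cd}-x_{dc})/2\rfloor$ over its arcs. For each arc $c\to d$ of the cycle, move $\delta$ units from $x_{cd}$ to $x_{dc}$. The scores are unchanged, at least one arc disappears, and no arc appears.

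After at most $\binom m2$ such steps the digraph is acyclic. Choose $\succ$ so that every arc points from a higher candidate to a lower one. If $c\succ d$, there is no arc $d\to c$. Hence $x_{dc}\le x_{cd}+1$, which gives the claim. ∎

**Proposition 8.** Suppose a profile of weak orders contains at least three blank ballots. Then for every split there is a completion with the same scores, and it can be found in polynomial time.

*Proof.* Reserve three blank ballots. Suppose some other ballot still has ties. Apply Lemma 7, and break all ties of that ballot according to $\succ$. For each pair $c\succ d$ that was tied on it, subtract one from $x_{cd}$. This is possible because $x_{cd}\ge\lfloor n_{cd}/2\rfloor\ge1$. The result is a split of the new profile with the same scores.

Repeat until only the reserved ballots have ties, so that $n_{cd}=3$ for every pair. Put $b_c=\sum_{d\ne c}x_{cd}$. Each pair inside a set $S$ contributes 3 to $b(S)$, so $b$ satisfies (2) with $k=3$. Complete the reserved ballots by Proposition 6. ∎

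Splits with bounded scores are described by a standard fact about graph orientations [7].

**Lemma 9.** Let $u$ be an integer vector. There is a split with $\sum_{d\ne c}x_{cd}\le u_c$ for all $c$ if and only if

$$u(S)\ge\sum_{\{c,d\}\subseteq S}n_{cd}\qquad\text{for all }S\subseteq C.$$

One maximum-flow computation decides this and finds such a split.

*Proof.* Necessity is clear. For sufficiency, the singleton sets give $u\ge0$. Create $n_{cd}$ tokens for each pair $\{c,d\}$ and $u_c$ slots for each candidate $c$. A token may occupy a slot of either member of its pair. The inequalities imply Hall's condition, so all tokens can be matched to distinct slots. This assignment problem is a flow problem with capacities $n_{cd}$ and $u_c$. ∎

**Proof of Theorem 2.** Each ranking gives a set $S$ at least $0+1+\dots+(|S|-1)$ points, with equality for $S=C$. So (2) is necessary.

Conversely, take $k$ blank ballots and apply Lemma 9 with $u=b$. The resulting split has scores at most $b$ and total $k\binom m2=b(C)$. Its scores therefore equal $b$. Apply Proposition 8. ∎

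**Proof of Theorem 1.** Moving $p$ to the top of a ballot does not lower its score or raise that of any rival. So we may assume that all manipulators rank $p$ first. They must then choose $k$ rankings of the $m-1$ rivals that give each rival $c$ at most

$$u_c=\sigma(p)+k(m-1)-\sigma(c)$$

points. By Lemma 9 and Proposition 8, applied to the rivals, this is possible exactly when $u(S)\ge k\binom{|S|}2$ for every set $S$ of rivals. The same results construct the ballots.

Among sets of size $t$, the set $\{c_1,\dots,c_t\}$ minimizes $u(S)$. Its inequality is (1), since $t(m-1)-\binom t2=\sum_{i=1}^t(m-i)$. For a unique winner, reduce each $u_c$ by one. ∎

**Proof of Theorem 3(a).** By Proposition 8, $p$ is a possible winner if and only if it has the largest score in some split. We may assume $x_{pd}=n_{pd}$ for every rival $d$. This fixes the score of $p$ at $s^*=\sigma(p)+\sum_{d\ne p}n_{pd}$. It remains to split the pairs of rivals subject to the bounds $u_c=s^*-\sigma(c)$. Lemma 9 decides whether this can be done. ∎

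## 4. Every other ballot format is hard

**Proof of Theorem 3(b).** A partial order is a weak order exactly when incomparability, together with equality, is an equivalence relation. So any other partial order contains three candidates $a,b,t$ with $a\succ b$ and with $t$ incomparable to both. By the closure properties, $\mathcal P$ contains every ballot that has this pattern at the bottom and ranks all other candidates above it. This is a shortened form of the sliding-candidate gadget of Xia and Conitzer [16].

We reduce from Numerical Matching with Target Sums with distinct integers, which Hulett, Will and Woeginger [10] proved NP-complete. The input consists of three sets $A,B,T$, each of $n$ distinct positive integers, with $\sum A+\sum B=\sum T$. Call $(a,b,t)\in A\times B\times T$ *valid* if $a+b=t$. The question is whether some $n$ valid triples use every element exactly once.

**Construction.** Let $X$ be the disjoint union of $A$, $B$ and $T$. The candidates are $X\cup\{p,d\}$. Besides the $k$ blank ballots, create one ballot for each valid triple $(a,b,t)$. It has the pattern above at the bottom, with all other candidates in a fixed order on top.

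Let $L$ exceed twice the largest input number, and define weights

$$\omega(a)=2a+2L,\qquad \omega(b)=2b,\qquad \omega(t)=t+L$$

for $a\in A$, $b\in B$ and $t\in T$. The weights on $X$ are positive and distinct. Every valid triple satisfies $\omega(b)<\omega(t)<\omega(a)$ and $\omega(a)+\omega(b)=2\omega(t)$.

In the *reference completion*, each triple ballot ends with $a\succ b\succ t$. Each blank ballot ranks $p$ first, $d$ second, and then $X$ in order of increasing weight.

Add complete ballots so that, in the reference completion:

- every member of $A\cup B$ is one point ahead of $p$;
- every member of $T$ is two points behind $p$;
- $d$ is behind $p$.

Polynomially many ballots suffice, by a standard device. Take a ranking that begins with $c\succ d$, together with its reverse with $c$ and $d$ swapped. Relative to all other candidates, this pair gives $+1$ to $c$ and $-1$ to $d$. Such pairs set any desired differences within $X\cup\{p\}$. Adding one pair for every $c\in X\cup\{p\}$ lowers $d$ without changing those differences.

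**Minimum-cost completions.** Define the *cost* of a ranking as $\sum_{c\in X}\omega(c)\cdot(\text{points of }c)$.

On a blank ballot, the reference ranking has minimum cost. Since the weights are positive and distinct, every ranking of minimum cost gives each member of $X$ the same points as the reference ranking.

A triple ballot has three completions. They give $(a,b,t)$ the points $(2,1,0)$, $(2,0,1)$ and $(1,0,2)$. The first and third have equal cost, and the second costs more. Call the third completion *switched*. Switching changes the scores of $(a,b,t)$ by $(-1,-1,+2)$.

**Correctness.** Given a solution of the matching problem, start from the reference completion and switch the ballots of its triples. Then every member of $X$ ties with $p$, and $p$ wins.

Conversely, suppose $p$ wins in some completion. Let $\Delta(c)$ be the change in the score of $c$ relative to the reference completion. The reference completion gives $p$ its largest possible score. Hence $\Delta\le-1$ on $A\cup B$ and $\Delta\le2$ on $T$. The reference completion also minimizes the cost of every ballot. Therefore

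$$0\ \le\ \sum_{c\in X}\omega(c)\Delta(c)\ \le\ 2\sum_{t\in T}\omega(t)-\sum_{a\in A}\omega(a)-\sum_{b\in B}\omega(b)\ =\ 0.$$

Equality on the left means that every ballot has minimum cost, so all score changes on $X$ come from switched ballots. Equality on the right means that $\Delta=-1$ on $A\cup B$ and $\Delta=2$ on $T$. So the switched triples use every element exactly once. ∎

Both parts of Theorem 3 also hold for unique winners. In (a), lower the bounds $u_c$ by one. In (b), give $p$ one more point.

## 5. Further consequences and limits

**Smallest coalitions.** Condition (1) is necessary for every $k\ge0$. Let $k_0$ be the least such $k$ that satisfies it. If $k_0\ge3$, the smallest successful coalition has size exactly $k_0$. Otherwise its size is at most three. So the extra manipulator in the algorithm of [19] can be avoided except when one must distinguish between two and three.

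**Optimal margins.** Replacing $\sigma(p)$ by $\sigma(p)-\mu$ in (1) tests whether $p$ can win by an integer margin $\mu$. For $k\ge3$, this solves exactly the Borda optimization problem approximated in [11].

**Coalition sizes given in binary.** When all $k>3$ remaining ballots are blank, Lemma 7 allows $\min(\lfloor k/2\rfloor,\,k-3)$ of them to be completed identically in one step. Hence $O(\log k)$ different rankings suffice in Theorems 1 and 2. They can be computed, with their multiplicities, in polynomial time even when $k$ is written in binary.

**Other scoring rules.** Among strictly decreasing scoring vectors, Theorem 2 is special to Borda. Let $\alpha_1>\dots>\alpha_m$ be integers with some gap $g=\alpha_i-\alpha_{i+1}\ge2$. Take $k\alpha$ and move one point from coordinate $i$ to coordinate $i+1$. The resulting vector is majorized by $k\alpha$. In any profile realizing it, the first $i-1$ candidates must occupy the top $i-1$ positions of every ballot, and the first $i+1$ candidates the top $i+1$ positions. The score of candidate $i$ is then congruent to $k\alpha_i$ modulo $g$, a contradiction. Our results do not determine the complexity of manipulating such rules.
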